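\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\M{\EuScript{M}}
\def\Ps{\EuScript{P}}
\def\Ss{\EuScript{S}}
\def\Ts{\EuScript{T}}
\def\Sfrak{\mathfrak{S}}
\def\cub{\mathrm{cub}}
\def\orb{\mathrm{orb}}
\def\ssm{\smallsetminus}
\newcommand\Art{\operatorname{Art}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Cubic surfaces and the Sylvester pentahedron]{The Sylvester pentahedron and the fundamental group of the moduli space of cubic surfaces}
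\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allcock, Basak and Looijenga have presented the orbifold fundamental group of the moduli space of smooth cubic surfaces as a quotient of the Artin group of the Petersen graph. We give a short proof of their theorem. Away from one irreducible divisor, Sylvester's normal form exhibits the moduli space as a finite quotient of the complement of $21$ real hyperplanes in $\PP^4$. The presentation can be read off from the chambers of this arrangement, and its hexagon relation comes from a loop around the omitted divisor.
\end{abstract}
\maketitle

\section{Introduction}

The moduli space $\M_\cub$ of smooth complex cubic surfaces is an orbifold of dimension four. Allcock, Basak and Looijenga \cite{ABL} recently found a presentation of its orbifold fundamental group which displays the $\Sfrak_5$-symmetry of the Clebsch surface
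\[
X_C:\qquad Z_1+\cdots+Z_5=Z_1^3+\cdots+Z_5^3=0 .
\]
The purpose of this paper is to derive that presentation in a short and elementary way.

We take for the vertices of the Petersen graph $\Ps$ the ten pairs $ij$ in $\{1,\dots,5\}$, two pairs being joined when they are disjoint. Thus $\Aut(\Ps)=\Sfrak_5$. The Artin group $\Art(\Ps)$ has generators $\sigma_{ij}=\sigma_{ji}$ and relations
\[
\sigma_{ij}\sigma_{ik}=\sigma_{ik}\sigma_{ij},\qquad
\sigma_{ij}\sigma_{kl}\sigma_{ij}=\sigma_{kl}\sigma_{ij}\sigma_{kl}\qquad(i,j,k,l\text{ distinct}).
\]
In $\Art(\Ps)\rtimes\Aut(\Ps)$ we have $g\sigma_vg^{-1}=\sigma_{g(v)}$. Deleting a vertex $v$ and its three neighbors from $\Ps$ leaves a hexagon, on which the stabilizer $\Sfrak_2\times\Sfrak_3$ of $v$ acts faithfully as the full dihedral group. Given a cyclic numbering $v_0,\dots,v_5$ of this hexagon, let $\rho$ be the element of the stabilizer with $\rho(v_i)=v_{i+1}$, and consider the \emph{hexagon relation}
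\begin{equation}\label{eqn:hexagon}
\rho\sigma_v=\sigma_{v_0}\sigma_{v_1}\sigma_{v_2}\sigma_{v_3}\sigma_{v_4}.
\end{equation}
The $120$ hexagon relations are permuted transitively by $\Aut(\Ps)$, so each of them implies the others.

\begin{theorem}[Main theorem; Allcock--Basak--Looijenga]\label{thm:main}
Denote by $G(\Ps)$ the group obtained from $\Art(\Ps)\rtimes\Aut(\Ps)$ by imposing one hexagon relation, and hence all of them. There is an isomorphism
\[
G(\Ps)\cong\pi_1^\orb(\M_\cub,[X_C])
\]
which takes $\Aut(\Ps)$ to the automorphism group of $X_C$ and each $\sigma_v$ to a meridian of the discriminant. Moreover, $\Art(\Ps)$ maps onto this group.
\end{theorem}

Here a \emph{meridian} of a hypersurface is a simple loop around one of its smooth points, and the discriminant is the locus of singular surfaces.

This group has been described in other ways before. Libgober \cite{Lib} showed that it is a quotient of the Artin group of type $E_6$, and Looijenga \cite{Loo} presented it in terms of the affine diagram $\hat E_6$. L\"onne \cite{Lon} treated hypersurfaces of arbitrary degree and dimension. The hexagons of $\Ps$ already occur in Simons' presentation of the Weyl group $W(E_6)$, which Heckman and Rieken \cite{HR} explained by means of real cubic surfaces. We use none of these results.

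The proof in \cite{ABL}, the only one of which we are aware, takes place near the discriminant. It gets there by a Lefschetz argument on the real oriented blowup of Naruki's compactification. It then rebuilds the discriminant and its normal bundle from moduli spaces of six points on a line, presents a central extension of the mapping class group of the six-punctured sphere, and glues the pieces with the help of $W(E_6)$ and the $27$ lines on $X_C$. All of these steps can be avoided. Apart from textbook facts, the one result we quote is Salvetti's description of the fundamental groupoid of a complexified real hyperplane arrangement (Theorem \ref{thm:salvetti}).

\medskip
Our proof has three parts. The smooth surfaces that can be put in Sylvester's pentahedral form make up an open suborbifold $\Sfrak_5\backslash U$ of $\M_\cub$ with irreducible complement, so that passing from this suborbifold to $\M_\cub$ adds one relation (Section \ref{sect:sylvester}). The cone over $U$ is the complement of a real arrangement modulo sign changes. Its fundamental group is generated by ten meridians $\sigma_{ij}$ and five further elements $\theta_m$, subject to three $\Sfrak_5$-orbits of short relations (Section \ref{sect:arrangement}). Finally, dividing the cone by the scalars expresses the $\theta_m$ in terms of the other generators, and the added relation then becomes \eqref{eqn:hexagon} (Section \ref{sect:group}).

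Several ingredients are borrowed. The pentahedral form, its uniqueness and its degenerations are classical; see Dardanelli and van Geemen \cite[\S\S1, 5]{DvG}. The hyperplanes and our base chamber (the Sylvester polytope) appear in \cite{ABL}, where they serve to provide a symmetric base point, and the ten meridians are written out by Basak \cite{Bas}. The space $U$ happens to be the complement of the singular locus of Lauricella's function $F_C$ in four variables. Terasoma \cite{Ter} computed the fundamental group of that complement in any number of variables, confirming a conjecture of Goto and Kaneko \cite{GK}. The proof of Proposition \ref{prop:cone} follows his method of dividing Salvetti's complex by the sign changes and contracting the outward edges. We carry it out in full, because we need another base chamber and the symmetric generators $\theta_m$; it is this choice that makes the final computation short.

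Throughout, paths are composed from left to right and permutations from right to left.

\tableofcontents

\section{The Sylvester family and its complement}\label{sect:sylvester}

\subsection{The pentahedral form}
Let $V\subset\CC^5$ be the hyperplane $\sum Z_i=0$. Permutation of the coordinates embeds $\Sfrak_5$ in $\PGL(V)$. We write $\PP^{19}$ for the projective space of cubic forms on $V$ and $\Ss\subset\PP^{19}$ for the set of smooth surfaces. Then $\M_\cub$ is the orbifold $\PGL(V)\backslash\Ss$, and $\pi_1^\orb(\M_\cub)$ is the quotient of $\pi_1(\Ss)$ by the image of $\pi_1(\PGL(V))$.

Let $\Ts\subset\PP^4$ be the torus on which no coordinate vanishes. The \emph{Sylvester family} consists of the surfaces
\[
X_\mu\subset\PP(V):\qquad \textstyle\sum_i Z_i^3/\mu_i=0\qquad([\mu]\in\Ts).
\]
Our base point is $\mu=(1,1,1,1,1)$, which gives $X_C$.

\begin{lemma}[Sylvester]\label{lemma:sylvester}
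The map $\PGL(V)\times_{\Sfrak_5}\Ts\to\PP^{19}$ given by $(g,\mu)\mapsto gX_\mu$ is an open embedding.
\end{lemma}
\begin{proof}
Both sides are smooth varieties of dimension $19$, so it is enough to prove injectivity. We first recover the five planes $Z_i=0$ from $X_\mu$.

The polar quadric of a point $[p]\in\PP(V)$ is $\sum p_iZ_i^2/\mu_i$. Suppose that $p$ has $k$ nonzero coordinates. If $k\le4$, this quadric has rank $k$, since any four of the $Z_i$ are independent on $V$. If $k=5$, it is the restriction to a hyperplane of a nondegenerate form, and has rank at least $3$. So the rank is $2$ exactly at the ten points $[e_i-e_j]$, where $e_1,\dots,e_5$ is the standard basis. A set of these points is coplanar if and only if the corresponding edges $ij$ form a disconnected graph on $\{1,\dots,5\}$. A disconnected graph with six edges on this set is complete on four of the vertices. Hence the planes $Z_i=0$ are the only ones that contain six of the ten points.

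If $gX_\mu=X_{\mu'}$, then $g$ therefore permutes these five planes. As they are in general position, $g\in\Sfrak_5$. The cubes $Z_i^3$ are linearly independent on $V$, and so $[\mu']=g[\mu]$.
\end{proof}

Write $\mu_i=t_i^2$. A point $[Z]\in\PP(V)$ is singular on $X_\mu$ if and only if $Z_i^2/\mu_i$ is independent of $i$, that is, $[Z]=[\pm t_1:\cdots:\pm t_5]$. So $X_\mu$ is smooth if and only if $t$ lies in the complement $Y\subset\CC^5$ of the $5+16$ hyperplanes
\begin{equation}\label{eqn:arrangement}
t_i=0,\qquad t_1\pm t_2\pm t_3\pm t_4\pm t_5=0 .
\end{equation}
The group $E=\{\pm1\}^5$ of sign changes acts freely on $Y$. We put
\[
\tilde U:=E\backslash Y=\{\mu\in(\CC^\times)^5: X_\mu\text{ is smooth}\},\qquad U:=\CC^\times\backslash\tilde U\subset\Ts .
\]
By Lemma \ref{lemma:sylvester}, $\Ss^\circ:=\PGL(V)\times_{\Sfrak_5}U$ is a Zariski open subset of $\Ss$. The quotient of $\pi_1(\Ss^\circ)$ by the image of $\pi_1(\PGL(V))$ is
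\[
\pi_1^\orb(\Sfrak_5\backslash U)=\pi_1(U)\rtimes\Sfrak_5,
\]
with $\Sfrak_5$ appearing as the automorphism group of $X_C$. The class of a loop in $\Ss^\circ$ is found by following the five planes continuously, and recording the path described by $\mu$ and the permutation of the planes. The lemma also shows that a meridian of $\Ts\ssm U$ is a meridian of the discriminant.

\subsection{The surfaces without a pentahedron}
We put $D:=\Ss\ssm\Ss^\circ$.

\begin{lemma}\label{lemma:irreducible}
The set $D$ is empty or an irreducible hypersurface in $\Ss$.
\end{lemma}
\begin{proof}
Recall that the first rational homology group of a hypersurface complement in projective space is generated by one meridian for each irreducible component, subject to a single relation whose coefficients are the degrees.

The complement of $U$ in $\PP^4$ consists of the five coordinate hyperplanes and the image of $\sum t_i=0$ under squaring. These components form two $\Sfrak_5$-orbits. Since $\pi_1(\PGL(V))$ is finite,
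\[
H_1(\Ss^\circ;\QQ)=H_1(\PGL(V)\times U;\QQ)_{\Sfrak_5}=H_1(U;\QQ)_{\Sfrak_5}
\]
has dimension one. The variety $\Ss^\circ$ is affine, being a finite quotient of $\PGL(V)\times U$. So its complement in $\PP^{19}$ is of pure codimension one, and must then have exactly two irreducible components. The discriminant accounts for at least one of them.
\end{proof}

We find a meridian of $D$ by letting two of the five planes collide. Choose linear coordinates $z_1,z_2,z_3,x$ on $V$, put $w:=z_1+z_2+z_3$, and let
\[
F_u:=z_1^3+z_2^3+z_3^3-3x^2w-uw^3\qquad(u\in\CC).
\]
For $u=1/(4r^2)$ we have
\begin{equation}\label{eqn:collision}
F_u=z_1^3+z_2^3+z_3^3+r^{-2}(rx-\tfrac12w)^3+r^{-2}(-rx-\tfrac12w)^3 .
\end{equation}
The five linear forms that are cubed here have sum zero, so this is the pentahedral form with $t=(1,1,1,r,r)$.

\begin{lemma}\label{lemma:transversal}
The surface $F_0=0$ is a smooth point of $D$, and the curve $u\mapsto[F_u]$ is transversal to $D$ at this point.
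\end{lemma}
\begin{proof}
The partial derivatives of $F_0$ generate the ideal
\[
J=(z_1^2-x^2,\;z_2^2-x^2,\;z_3^2-x^2,\;xw).
\]
At a zero of $J$, the form $w$ is an odd multiple of $x$, so that $x=z_i=0$. Thus $[F_0]\in\Ss$. As $u\to0$, the point $[1:1:1:r^2:r^2]$ leaves every compact subset of $U$. Since the projection $\Ss^\circ\to\Sfrak_5\backslash U$ is continuous, it follows that $[F_0]\in D$.

The tangent space at $F_0$ to its $\GL(V)$-orbit is the degree three part of $J$. Modulo $J$, the cubic forms are spanned by $x^3$, $z_1z_2z_3$, the $x^2z_i\equiv z_i^3$ and the $xz_iz_j$ with $i\ne j$. Multiplying $xw\equiv0$ by $x$ and by the $z_i$ gives $\sum z_i^3\equiv0$ and $xz_iz_j\equiv-\frac12x^3$. Furthermore $w^3\equiv7x^2w+6z_1z_2z_3\equiv6z_1z_2z_3$. So $z_1^3,z_2^3,x^3,w^3$ span the cubic forms modulo $J$, and hence
\[
(g,a_1,a_2,b,u)\in\GL(V)\times\CC^4\;\longmapsto\; g\cdot(F_u+a_1z_1^3+a_2z_2^3+bx^3)
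\]
is a local chart at $F_0$ for the $20$-dimensional space of cubic forms.

Let $a_1,a_2,b,u$ be small and $u\ne0$. The binary cubic $bx^3-3x^2w-uw^3$ has discriminant $-27u(4+b^2u)\neq 0$, so it equals $l^3+l'^3$ for independent linear forms $l,l'$ in $x$ and $w$. Neither is proportional to $w$, for the cube of the other would then involve $x^2w$ but not $xw^2$. So $w=\beta l+\beta'l'$ with $\beta\beta'\ne0$. Our form is thus a combination, with nonzero coefficients, of the cubes of $z_1,z_2,z_3,-\beta l,-\beta'l'$. These span $V^*$ and have sum zero, and so the surface lies in $\Ss^\circ$.

In our chart, the cone over $D$ is therefore contained in $\{u=0\}$. By Lemma \ref{lemma:irreducible} it is a hypersurface through $F_0$, so the two agree near $F_0$.
\end{proof}

Fix $R\gg0$. The path $t=(1,1,1,Re^{i\varphi},Re^{i\varphi})$, $0\le\varphi\le\pi$, projects to a loop in $\tilde U$. We join it to the base point by a path $\alpha$ along which $t_4=t_5$, and call the result $\ell\in\pi_1(\tilde U)$. We also let $c\in\pi_1(\tilde U)$ be the class of $t=e^{i\varphi}(1,1,1,1,1)$, $0\le\varphi\le\pi$.

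\begin{proposition}\label{prop:reduction}
The group $\pi_1^\orb(\M_\cub,[X_C])$ is the quotient of $\pi_1(\tilde U)\rtimes\Sfrak_5$ by the two relations $c=1$ and $\ell\cdot(45)=1$.
\end{proposition}
\begin{proof}
The loop $c$ goes once around a fiber of the $\CC^\times$-bundle $\tilde U\to U$, so the first relation produces $\pi_1(U)\rtimes\Sfrak_5$. As $D$ is an irreducible hypersurface in the manifold $\Ss$, the map $\pi_1(\Ss^\circ)\to\pi_1(\Ss)$ is onto and its kernel is normally generated by any one meridian of $D$. By Lemma \ref{lemma:transversal} we may use the circle $|u|=1/(4R^2)$, in either direction. While $u$ goes around this circle, $r$ makes a half turn from $R$ to $-R$, and the last two linear forms in \eqref{eqn:collision} are interchanged. So the circle represents $\ell\cdot(45)$.
\end{proof}

\section{The arrangement and its chambers}\label{sect:arrangement}

\subsection{Salvetti's theorem}
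Consider a finite set of linear hyperplanes in $\RR^n$. It cuts $\RR^n$ into relatively open convex cones, called \emph{faces}; those of codimension $0$ and $1$ are the \emph{chambers} and \emph{facets}. The chambers can serve as base points for the complement of the complexified hyperplanes. If $p,p'$ lie in chambers $C,C'$, then the semicircle
\[
\tfrac12(p+p')+\tfrac12e^{i\varphi}(p-p'),\qquad 0\le\varphi\le\pi,
\]
stays in this complement. Its homotopy class depends only on $C$ and $C'$, and we denote it by $[C,C']$. When $C\neq C'$ share a facet, we call $[C,C']$ a \emph{step}. In that case $[C,C'][C',C]$ is a meridian of the hyperplane between them. A \emph{gallery} is a sequence of consecutive steps, and it is \emph{minimal} if it crosses no hyperplane twice.

\begin{theorem}[Salvetti \cite{Sal}]\label{thm:salvetti}
The product of the steps of a minimal gallery from $C$ to $C'$ is $[C,C']$. The fundamental groupoid of the complexified complement, with the chambers as objects, has the following presentation. The generators are the steps. For every face of codimension two and every chamber $C$ around it there is one relation, which equates the two minimal galleries from $C$ to the opposite chamber around that face.
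\end{theorem}

We apply this to the arrangement \eqref{eqn:arrangement}. The group $E$ permutes its chambers freely, and each orbit has exactly one member in the open orthant $\Omega=\RR_{>0}^5$. So the $E$-orbits of the generators and relations present the fundamental groupoid of $\tilde U$, with the chambers in $\Omega$ as objects. Only the faces in $\overline\Omega$ need to be considered, and a step across a coordinate hyperplane becomes a loop.

\subsection{The faces in the positive orthant}\label{subsect:faces}
Say that $S\subset\{1,\dots,5\}$ is \emph{long} at $t\in\Omega$ if $\sum_{i\in S}t_i>\sum_{i\notin S}t_i$, and let $H_S$ be the hyperplane where the two sums are equal. We only use these terms when $S$ is a singleton or a pair. The $H_S$ are then the $15$ hyperplanes of the arrangement that meet $\Omega$. A chamber in $\Omega$ is determined by its long sets, and we write for instance $C(12,13,23)$ for the one whose long sets are $12$, $13$ and $23$. The chamber $\Pi$ without long sets contains the base point. It is the cone over the interior of the Sylvester polytope of \cite{ABL}.

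The side $t_5=0$ of $\overline\Omega$ contains twelve facets. There are four \emph{outer} ones, on which one of $t_1,\dots,t_4$ exceeds the sum of the other three. The remaining region is a convex neighborhood of $(1,1,1,1,0)$, and three independent hyperplanes through that point cut it into eight \emph{inner} facets. The chamber bordering an inner facet has exactly three long sets, namely one pair from each of the splittings $12|34$, $13|24$ and $14|23$. All eight choices occur.

\begin{lemma}\label{lemma:faces}
Up to a permutation of the indices, the hyperplanes containing a face of codimension two in $\overline\Omega$ are given by one of the following lists:
\begin{enumerate}
\item[(a)] $H_{12}$ and $H_{13}$, the face being contained in $\Omega$;
\item[(b)] $t_5=0$, $H_{14}$ and $H_{23}$, the face separating two inner facets;
\item[(c)] $t_5=0$, $H_{15}$ and $H_1$, the face separating an inner and an outer facet;
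\item[(d)] $t_4=0$ and $t_5=0$.
\end{enumerate}
All four cases occur.
\end{lemma}
\begin{proof}
Three pairwise nonproportional vectors with entries $\pm1$ are linearly independent, so the face lies on at most two of the $H_S$. If $S\neq S'$ are nested or disjoint, then a nonempty sum of coordinates vanishes on $H_S\cap H_{S'}$. So a face in $\Omega$ is of type (a), and such faces exist because $(2,1,1,1,1)\in H_{12}\cap H_{13}$. If $t_5$ is the only coordinate that vanishes on the face, then we may assume that $t_1+t_4=t_2+t_3$ or $t_1=t_2+t_3+t_4$ on it. This gives (b) and (c). If two coordinates vanish we get (d), since no $H_S$ contains the subspace $t_4=t_5=0$.
\end{proof}

\subsection{The fundamental group of $\tilde U$}
We abbreviate $\tau_{ijk}:=\sigma_{ij}\sigma_{ik}\sigma_{jk}$.

\begin{proposition}\label{prop:cone}
The group $\pi_1(\tilde U,\Pi)$ is generated by the meridians $\sigma_{ij}=[\Pi,C(ij)][C(ij),\Pi]$ and five elements $\theta_1,\dots,\theta_5$. The group $\Sfrak_5$ acts on these generators through their indices, and the $\Sfrak_5$-translates of the following form a complete set of relations:
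\begin{align}
\sigma_{12}\sigma_{13}&=\sigma_{13}\sigma_{12},\tag{R1}\\
\theta_5\sigma_{14}&=\sigma_{23}\theta_5,\tag{R2}\\
\theta_4\tau_{123}^{-1}\theta_5&=\theta_5\tau_{123}^{-1}\theta_4.\tag{R3}
\end{align}
\end{proposition}
\begin{proof}
Call a step across $H_S$ \emph{outward} if it makes $S$ long, and \emph{inward} otherwise. We turn every step into a loop at $\Pi$ by means of the paths $[\Pi,C]$. A minimal gallery from $\Pi$ to $C\subset\Omega$ consists of outward steps, and it remains minimal when another outward step is appended. So we get a presentation of $\pi_1(\tilde U,\Pi)$ from that of the groupoid by setting all outward steps equal to $1$. Its generators are the inward steps and the loops across the facets in $\partial\Omega$. We go through its relations in the order of Lemma \ref{lemma:faces}.

\smallskip
\emph{Type} (a). Four chambers surround the face. The relation starting at the chamber where neither $12$ nor $13$ is long is trivial. The relations starting at its two neighbors say that the two inward steps across $H_{12}$ are equal, and likewise for $H_{13}$. The fourth says that these two elements commute. As $H_S\cap\Omega$ is convex, any two of its facets are connected through faces of type (a). So all inward steps across $H_S$ become a single generator $\sigma_S$, and what is left of these relations is (R1).

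\smallskip
At a face of type (b) or (c), the orthant contains three consecutive chambers $C_1,C_2,C_3$, as in Figure \ref{fig:three}. Put $a=[C_1,C_2]$, $a'=[C_2,C_1]$, $b=[C_2,C_3]$ and $b'=[C_3,C_2]$. Let $\delta$ and $\delta'$ be the loops across $t_5=0$ at $C_1$ and $C_3$. The relations starting at $C_1$, $C_2$ and $C_3$ are
\begin{equation}\label{eqn:three}
ab\delta'=\delta ab,\qquad b\delta'b'=a'\delta a,\qquad b'a'\delta=\delta'b'a'.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (-2.6,0)--(2.6,0) node[right]{$t_5=0$};
\draw (1.3,-1.3)--(-1.3,1.3) node[above left]{$H_{14}$ or $H_{15}$};
\draw (-1.3,-1.3)--(1.3,1.3) node[above right]{$H_{23}$ or $H_{1}$};
\node at (-1.6,.5){$C_1$}; \node at (0,.95){$C_2$}; \node at (1.6,.5){$C_3$};
\node at (-1.6,-.5){$\bar C_1$}; \node at (0,-.95){$\bar C_2$}; \node at (1.6,-.5){$\bar C_3$};
\end{tikzpicture}
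\caption{A face of type (b) or (c). In $\tilde U$, each $C_i$ is identified with its mirror image $\bar C_i$.}
\label{fig:three}
\end{figure}

\emph{Type} (b). Here $14$ is long only in $C_1$ and $23$ only in $C_3$, so that $a=\sigma_{14}$, $b'=\sigma_{23}$ and $a'=b=1$. The middle relation reads $\delta'\sigma_{23}=\delta\sigma_{14}$. If we call this element $h$, the other two become
\begin{equation}\label{eqn:swap}
\sigma_{14}h=h\sigma_{23},\qquad \sigma_{23}h=h\sigma_{14}.
\end{equation}
For a chamber $C$ that borders an inner facet in $t_m=0$, let $\delta_{C,m}$ be the loop across that facet, and let $\sigma_C$ be the product of the three commuting generators $\sigma_S$ with $S$ long in $C$. Together, the middle relations say precisely that $\delta_{C,m}\sigma_C$ is the same for all eight such $C$. We call this element $\theta_m$ and eliminate the loops by
\begin{equation}\label{eqn:theta}
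\delta_{C,m}=\theta_m\sigma_C^{-1}.
\end{equation}
Now $\theta_5$ is $h$ times two generators that commute with $\sigma_{14}$ and $\sigma_{23}$. So the relations \eqref{eqn:swap} amount to (R2) and its translates.

\smallskip
\emph{Type} (c). For $m\ne1$ put $\gamma_m:=\theta_m\prod_{j\ne1,m}\sigma_{1j}^{-1}$. We have $C_1=C(12,13,14)$, and on the way to $C_3$ first $15$ and then $1$ becomes long. So $\delta=\gamma_5$, $a=b=1$, $a'=\sigma_{15}$ and $b'=\sigma_1$. The first relation of \eqref{eqn:three} eliminates the loop across the outer facet, by $\delta'=\gamma_5$. The other two become
\begin{equation}\label{eqn:outer1}
\sigma_1=\gamma_5^{-1}\sigma_{15}\gamma_5,\qquad \gamma_5\text{ commutes with }\sigma_1\sigma_{15}.
\end{equation}

\smallskip
\emph{Type} (d). One chamber of $\Omega$ is adjacent to the face, and the relation says that its loops across $t_4=0$ and $t_5=0$ commute. If $t_1,t_2,t_3$ satisfy the triangle inequalities, the chamber is $C(12,13,23)$, and by \eqref{eqn:theta} we obtain (R3). If not, say $t_1>t_2+t_3$, then both facets are outer ones and we obtain
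\begin{equation}\label{eqn:outer2}
\gamma_4\gamma_5=\gamma_5\gamma_4 .
\end{equation}

\smallskip
It remains to show that, given (R1)--(R3), the relations \eqref{eqn:outer1} and \eqref{eqn:outer2} and their translates do no more than define $\sigma_1,\dots,\sigma_5$. By (R1) and (R2), the element $h=\theta_5\sigma_{12}^{-1}\sigma_{13}^{-1}$ satisfies \eqref{eqn:swap}, so $\gamma_5=h\sigma_{14}^{-1}=\sigma_{23}^{-1}h$. It follows that
\[
\sigma_{23}\gamma_5\sigma_{23}^{-1}=\theta_5\tau_{123}^{-1},\qquad
\gamma_5\sigma_{14}\gamma_5^{-1}=\sigma_{23},\qquad
\gamma_5\sigma_{14}\sigma_{23}=\sigma_{14}\sigma_{23}\gamma_5,
\]
and the same holds with the indices $4$ and $5$ interchanged. The first identity and (R3) give \eqref{eqn:outer2}. The second then gives
\[
\gamma_5^{-1}\sigma_{15}\gamma_5=(\gamma_4\gamma_5)^{-1}\sigma_{23}(\gamma_4\gamma_5)=\gamma_4^{-1}\sigma_{14}\gamma_4 .
\]
By symmetry, the four expressions $\gamma_m^{-1}\sigma_{1m}\gamma_m$ for $\sigma_1$ agree. Finally, conjugation by $\gamma_4$ fixes $\gamma_5$ and takes $\sigma_1\sigma_{15}$ to $\sigma_{14}\sigma_{23}$. So the commutation in \eqref{eqn:outer1} follows from the third identity.
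\end{proof}

\subsection{The loops $\ell$ and $c$}
We write $\theta_{45}:=\theta_4\tau_{123}^{-1}\theta_5$ and likewise $\theta_{23}:=\theta_2\tau_{145}^{-1}\theta_3$. For the path $\alpha$ in the definition of $\ell$ we take the semicircle from $(1,1,1,1,1)$ to $(1,1,1,R,R)$, which represents $[\Pi,C(45)]$.

\begin{lemma}\label{lemma:loops}
We have $\ell=\sigma_{45}\theta_{45}$ and $c=\theta_{45}\,\theta_{23}\,\sigma_{45}^{-1}\,\theta_1$.
\end{lemma}
\begin{proof}
Both loops come from semicircles, so each can be computed from a minimal gallery. Recall that an outward step contributes $1$, an inward step across $H_S$ contributes $\sigma_S$, and a step across an inner facet is given by \eqref{eqn:theta}.

For $\ell$ we follow the real segment $(1,1,1,r,r)$ from $r=R$ to $r=-R$. It starts in $C(45)$, enters $\Pi$ at $r=\frac32$ and $C(12,13,23)$ at $r=\frac12$. Then it crosses $t_4=0$ and $t_5=0$ and meets the mirror images of these three chambers in reverse order. A segment crosses no hyperplane twice, and hence
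\[
\ell=\sigma_{45}\cdot\theta_4\tau_{123}^{-1}\cdot\theta_5\tau_{123}^{-1}\cdot\tau_{123}=\sigma_{45}\theta_{45}.
\]

For $c=[\Pi,-\Pi]$ we concatenate three sequences of steps in $\tilde U$.
\begin{enumerate}
\item From $\Pi$ out to $C(12,13,23)$, across $t_4=0$ and $t_5=0$, and in to $\Pi$. These are $3+2+3$ steps, with product $\theta_{45}$.
\item From $\Pi$ out to $C(14,15,45)$, across $t_2=0$ and $t_3=0$, and in to $C(45)$. These are $3+2+2$ steps, with product $\theta_{23}\sigma_{45}^{-1}$.
\item From $C(45)$ out to $C(24,25,45)$, across $t_1=0$, and in to $\Pi$. These are $2+1+3$ steps, with product $\theta_1$.
\end{enumerate}
The lifted gallery in $\RR^5$ crosses every coordinate hyperplane once, so it leads from $\Pi$ to $-\Pi$. It has $21$ steps and must cross all $21$ hyperplanes, so it is minimal.
\end{proof}

\section{Determination of the fundamental group}\label{sect:group}

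\subsection{A first presentation}
We put $\Gamma:=\pi_1^\orb(\M_\cub,[X_C])$.

\begin{corollary}\label{cor:first}
The group $\Gamma$ is generated by the group $\Sfrak_5$ and the elements $\sigma_{ij}$ and $\theta_m$. The defining relations say that conjugation by $\Sfrak_5$ permutes the indices, and that {\rm(R1)}, {\rm(R2)} and the following hold:
\begin{align}
\theta_4\tau_{123}^{-1}\theta_5&=(45)\,\sigma_{45}^{-1},\tag{R4}\\
\theta_1&=(45)(23)\,\sigma_{45}\sigma_{23}\sigma_{45}.\tag{R5}
\end{align}
\end{corollary}
\begin{proof}
We combine Propositions \ref{prop:reduction} and \ref{prop:cone} with Lemma \ref{lemma:loops}. The relation $\ell\cdot(45)=1$ is (R4). Conjugating (R4) by $(45)$ shows that it implies (R3). Another conjugate of (R4) is $\theta_{23}=(23)\sigma_{23}^{-1}$, so the relation $c=1$ becomes
\[
(45)\sigma_{45}^{-1}\cdot(23)\sigma_{23}^{-1}\cdot\sigma_{45}^{-1}\theta_1=1 .
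\]
Both transpositions commute with $\sigma_{23}$ and $\sigma_{45}$, so this is (R5).
\end{proof}

\subsection{The hexagon relation}
For disjoint pairs $ij$ and $kl$ we put
\[
\Theta(ij|kl):=(ij)(kl)\,\sigma_{ij}\sigma_{kl}\sigma_{ij}\in\Art(\Ps)\rtimes\Sfrak_5 .
\]
The permutation $(ij)(kl)$ commutes with the other three factors. By the braid relation,
\begin{equation}\label{eqn:garside}
\Theta(ij|kl)=\Theta(kl|ij),\qquad \Theta(ij|kl)\,\sigma_{ij}=\sigma_{kl}\,\Theta(ij|kl).
\end{equation}

\begin{lemma}\label{lemma:hexagon}
The group $G(\Ps)$ is the quotient of $\Art(\Ps)\rtimes\Sfrak_5$ by the relation
\begin{equation}\label{eqn:key}
\Theta(12|35)\,\tau_{123}^{-1}\,\Theta(13|24)=(45)\,\sigma_{45}^{-1}.
\end{equation}
The image of $\Theta(ij|kl)$ in $G(\Ps)$ depends only on the index missing from $\{i,j,k,l\}$.
\end{lemma}
\begin{proof}
Since $\tau_{123}^{-1}=\sigma_{12}^{-1}\sigma_{23}^{-1}\sigma_{13}^{-1}$, the left side of \eqref{eqn:key} is
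\[
(12)(35)\;\sigma_{12}\sigma_{35}\,\sigma_{23}^{-1}\,\sigma_{24}\sigma_{13}\;(13)(24).
\]
We have $\sigma_{45}^{-1}(13)(24)=(13)(24)\sigma_{25}^{-1}$, and $\sigma_{23}$ commutes with $\sigma_{24}$, $\sigma_{13}$ and $\sigma_{25}$. So \eqref{eqn:key} can be rewritten as
\[
\sigma_{12}\sigma_{35}\sigma_{24}\sigma_{13}\sigma_{25}=\rho\,\sigma_{23},\qquad
\rho:=(12)(35)(45)(13)(24)=(23)(154).
\]
This $\rho$ fixes the vertex $23$ and moves its hexagon $12,35,24,13,25,34$ one place forward. We thus have a hexagon relation, which proves the first assertion.

The transposition $(12)$ commutes with $\Theta(12|35)$, with $\tau_{123}$ and with the right side of \eqref{eqn:key}. In $G(\Ps)$ it therefore commutes with $\Theta(13|24)$, which means that $\Theta(13|24)=\Theta(23|14)$. The second assertion follows by conjugating this equality with the elements of $\Sfrak_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
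Conjugate (R5) by $(24)(35)$. This fixes $\theta_1$ and $(45)(23)$ and interchanges $\sigma_{45}$ and $\sigma_{23}$, so these two elements satisfy the braid relation in $\Gamma$. Together with (R1), this gives a homomorphism $\Art(\Ps)\rtimes\Sfrak_5\to\Gamma$. By (R5) it takes $\Theta(ij|kl)$ to $\theta_m$, where $m$ is the missing index. It therefore turns \eqref{eqn:key} into (R4), and by Lemma \ref{lemma:hexagon} it induces a homomorphism $\Phi:G(\Ps)\to\Gamma$.

In the other direction, send $\Sfrak_5$ and the $\sigma_{ij}$ to their namesakes in $G(\Ps)$, and send $\theta_m$ to $\Theta(ij|kl)$. By Lemma \ref{lemma:hexagon} this is unambiguous and hence $\Sfrak_5$-equivariant. The relations of Corollary \ref{cor:first} are respected: (R1) is an Artin relation, (R2) follows from \eqref{eqn:garside}, (R4) is \eqref{eqn:key}, and (R5) holds by definition. We obtain a homomorphism $\Gamma\to G(\Ps)$. Its composites with $\Phi$ fix all generators, so $\Phi$ is an isomorphism. By construction, $\Phi$ takes $\Sfrak_5$ to the automorphism group of $X_C$ and each $\sigma_{ij}$ to a meridian of the discriminant.

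Finally, the image of $\Art(\Ps)$ is normal in $G(\Ps)$, and by \eqref{eqn:hexagon} the quotient is $\Sfrak_5$ modulo the normal closure of $\rho$. As $\rho$ is an odd permutation, this quotient is trivial.
\end{proof}

\end{document}
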